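\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\g{\mathfrak{g}}
\renewcommand\t{\mathfrak{t}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\J{\mathcal{J}}

\begin{document}

\title[Equivariant formality of Hamiltonian Poisson manifolds]{Equivariant formality of Hamiltonian actions on Poisson and generalized almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equivariant formality and Kirwan injectivity are known for Hamiltonian actions on closed symplectic and twisted generalized complex manifolds, where the components of the moment map are Morse--Bott functions. We prove both theorems, in ordinary and in twisted equivariant cohomology, for closed Poisson manifolds that satisfy a pointwise positivity condition along the fixed set. The condition is automatic for symplectic foliations, log symplectic manifolds, and generalized almost complex manifolds, integrable or not. We also obtain Frankel's formula for the Betti numbers over every field and, for groups of rank one, Kirwan surjectivity. The moment map need not be locally constant on the fixed set, and there may be no invariant Morse--Bott function with that critical set. The proof compares persistence pairings instead.

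The condition cannot be dropped: formality, injectivity and surjectivity all fail for suitable Hamiltonian circle actions on closed Poisson three-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $G$, with maximal torus $T$, act in a Hamiltonian fashion on a closed symplectic manifold $M$. Then the action is equivariantly formal, $H_T(M)$ injects into the equivariant cohomology of the fixed set, and $H_G(M)$ surjects onto the cohomology of the symplectic quotient. These theorems of Kirwan \cite{Ki} (see also Ginzburg \cite{Gi}) build on work of Frankel \cite{Fr} and of Atiyah and Bott \cite{AB}.

Lin and Tolman \cite{LT} defined Hamiltonian actions on the twisted generalized complex manifolds of Hitchin and Gualtieri \cite{Hi,Gu}. Lin \cite{Li} studied their equivariant cohomology twisted by an equivariantly closed three form $H+\alpha$. He proved formality under the $\bar\partial\partial$-lemma and injectivity in the generalized K\"ahler case, and he asked about surjectivity. Nitta \cite{Ni} then showed, using a maximum principle, that on a closed manifold each component of a generalized moment map is a Morse--Bott function whose critical set is the zero set of the corresponding vector field. From this Baird and Lin \cite{BL} deduced formality, injectivity and, for tori, surjectivity on all closed twisted generalized complex manifolds.

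A generalized complex manifold is a Poisson manifold, and the actions above are Hamiltonian for its Poisson structure. It is natural to ask whether Kirwan's theorems are really theorems of Poisson geometry. The Morse theoretic proofs just mentioned do not answer this, because they need a nondegenerate abstract moment map in the sense of \cite{GGK}. A Poisson moment map is in general not even locally constant on the fixed set, as one sees by rotating a family of two-spheres of varying area. Nor can it always be replaced by a better function. In Proposition \ref{hironaka} we give a Hamiltonian circle action on a closed regular Poisson manifold for which no invariant Morse--Bott function has the fixed set as its critical set.

In this paper we show that the theorems nevertheless extend far beyond the Morse--Bott setting. Call a Hamiltonian action on $(M,\pi)$ \emph{tame} if the conormal bundle of $F=M^T$ has an invariant complex structure $J$ such that $\pi(a,Ja)\ge0$ for all $a$. Every Hamiltonian action on a regular Poisson manifold, on a log symplectic manifold, or on a generalized almost complex manifold is tame. For a tame action on a closed manifold we prove that
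\[
P_t(M;\Bbbk)=\sum_{C\subset F}t^{2\lambda_C}P_t(C;\Bbbk)
\]
over every field $\Bbbk$, where $P_t$ is the Poincar\'e polynomial, $C$ runs over the components of $F$, and $\lambda_C$ is determined by the weights of $J$. For every equivariantly closed three form $H+\alpha$ such that $\alpha$ is exact on $F$, we prove that
\[
H_G(M;H+\alpha)\cong(\widehat{S\g^*})^G\otimes H(M;H),
\]
and that $H_T(M;H+\alpha)$ injects into $H_T(F;H+\alpha)$ (Theorem \ref{formality}). When $G$ is $S^1$, $SU(2)$ or $SO(3)$, we prove that the Kirwan map is onto and compute the Betti numbers of the quotient (Theorem \ref{surjectivity}). The proofs use neither the Jacobi identity nor the integrability of a generalized complex structure.

For arbitrary Poisson manifolds the answer to the question is no. Formality, injectivity and surjectivity already fail for circle actions in dimension three (Theorem \ref{counter}).

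The idea of the proof is to give up on perfect Morse functions. We perturb a component of the moment map to an invariant Morse function $f$ whose critical points are all fixed, and we allow these points to cancel each other in cohomology. On $F$ the cancellations are described by the pairing of Barannikov \cite{Ba}, familiar from persistent homology \cite{ELZ}. Two paired points lie on the same component of $F$, so tameness gives them the same normal Euler class. This forces them to cancel on $M$ with a unit coefficient, and hence no torsion is created. The use of Euler classes comes from \cite{AB}, and the use of cyclic subgroups to treat finite fields goes back to \cite{Fr}.

Two limitations should be stated. We do not know whether surjectivity holds for tame actions of groups of rank at least two. And for Hamiltonian actions on integrable generalized complex manifolds, formality and injectivity are the results of \cite{BL}; what is new here is the extension to the other classes above, together with the counterexamples. Our results are unrelated to those of \cite{LY}, which concern the basic cohomology of \emph{transversely} symplectic foliations.

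Section \ref{s2} recalls twisted equivariant cohomology. Section \ref{s3} discusses tame actions. Section \ref{s4} develops the Morse theory. Section \ref{s5} proves formality and injectivity, Section \ref{s6} treats quotients, and Section \ref{s7} contains the examples.

\section{Twisted equivariant cohomology}\label{s2}

Let $\eta=H+\alpha$ be a closed three form in the Cartan model $\Omega_G(M)$. For a pair $(X,A)$ of compact invariant submanifolds, possibly with boundary, $H_G(X,A;\eta)$ is the cohomology of the completed Cartan complex with differential $d_G-\eta\wedge$. It is a $\Z/2$-graded module over $H_G(M)$ and over the ring $(\widehat{S\g^*})^G$ of invariant formal power series. We write $H(M;H)$ for the cohomology of $d-H\wedge$. The following facts are collected in \cite[Section 2]{BL}; see also \cite{Li,HU}.

\begin{itemize}
\item[a)] Pairs and triples have natural exact sequences. A quasi-isomorphism of $\Omega_G(M)$-modules remains a quasi-isomorphism after twisting. In particular, homotopy invariance, excision and the Thom isomorphism hold.
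\item[b)] Multiplication by $\exp(b)$ identifies the theories twisted by $\eta$ and by $\eta+d_Gb$.
\item[c)] For closed $M$, the restriction $H_T(M;\eta)\to H_T(M^T;\eta)$ has torsion kernel and cokernel \cite{HU}.
\item[d)] The map $H_G(M;\eta)\to H(M;H)$ is onto if and only if $H_T(M;\eta)\to H(M;H)$ is onto. In that case $H_G(M;\eta)\cong(\widehat{S\g^*})^G\otimes H(M;H)$ as modules.
\item[e)] If $G$ acts freely on a closed manifold $X$, then $H_G(X;\eta)\cong H(X/G;\widetilde H)$, where $\widetilde H$ is the three form induced by $\eta$.
\end{itemize}

We say that $\eta$ is \emph{exact along the fixed set} if the restriction of $\alpha^\xi$ to $M^T$ is exact for all $\xi\in\t$. By b), this gives
\begin{equation}\label{onF}
H_T(M^T;\eta)\cong \widehat{S\t^*}\otimes H(M^T;H).
\end{equation}
Some such hypothesis is needed for formality, even when the action is trivial \cite[Section 2]{BL}. It holds for $\eta=0$, and it holds for the three form of a Hamiltonian action on a closed generalized complex manifold, since there $\alpha^\xi$ vanishes at the zeros of $\xi_M$ \cite{Ni,BL}.

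For a circle $K$ we will treat two theories $h$ at the same time.
\begin{itemize}
\item[(U)] $h=H_K(\,\cdot\,;\Bbbk)$ for a field $\Bbbk$, with coefficient ring $R=\Bbbk[u]$.
\item[(T)] $h=H_K(\,\cdot\,;\eta)$, where $\eta$ is exact along the fixed set, with $R=\R[[u]]$.
\end{itemize}
In both cases $R$ is a principal ideal domain. There is a Gysin sequence relating multiplication by $u$ to non-equivariant cohomology. It shows that if $h(X,A)$ is free, then
\begin{equation}\label{gysin}
h(X,A)/u\,h(X,A)\cong H(X,A;\Bbbk),\quad\text{respectively}\quad H(X,A;H).
\end{equation}

\section{Poisson and generalized complex geometry}\label{s3}

Let $\pi$ be a $G$-invariant bivector field on a closed manifold $M$, and put $\pi^\sharp a=\pi(a,\cdot)$. The action is \emph{Hamiltonian} if there is an equivariant map $\mu:M\to\g^*$ such that
\begin{equation}\label{ham}
\xi_M=\pi^\sharp d\mu^\xi\qquad\text{for all }\xi\in\g.
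\end{equation}
Let $F=M^T$, and write $TM|_F=TF\oplus N$, where $N$ is the sum of the nontrivial isotypic components. By invariance, $\pi^\sharp$ maps $N^*$ to $N$.

\begin{definition}
A Hamiltonian action is \textbf{tame} if $N^*$ has a $T$-invariant complex structure $J$ with $\pi(a,Ja)\ge0$ for all $a\in N^*$.
\end{definition}

Since there are only finitely many isotropy groups, we can fix $\xi\in\t$ with $\exp(2\pi\xi)=1$ that generates a circle $K$ with $M^K=F$. Let $A$ be the linearization of $\xi_M$ along $F$. Then $N=\bigoplus_{w\ge1}N_w$, where $A^2=-w^2$ on $N_w$.

Recall that a generalized almost complex structure is an endomorphism $\J$ of $TM\oplus T^*M$ that is orthogonal for the natural pairing $\langle\cdot,\cdot\rangle$ and satisfies $\J^2=-1$. Its bivector is $\pi(a,b)=2\langle\J a,b\rangle$. The moment map condition of \cite{LT}, namely $-\J d\mu^\xi=\xi_M+\alpha^\xi$, implies \eqref{ham} for $-\mu$.

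\begin{proposition}\label{tame}
A Hamiltonian action is tame in each of the following cases.
\begin{itemize}
\item[a)] $\pi$ is Poisson, and for $x\in F$ no element of the isotropy Lie algebra $\ker\pi^\sharp_x$ has a nonzero purely imaginary eigenvalue in the adjoint representation.
\item[b)] $\pi$ is the bivector of an invariant generalized almost complex structure $\J$.
\end{itemize}
\end{proposition}

Case a) includes regular Poisson manifolds, whose isotropy algebras are abelian. It also includes log symplectic manifolds, whose nonzero isotropy algebras are isomorphic to the Lie algebra of the affine group of the line.

\begin{proof}
a) For $x\in F$ the covector $d_x\mu^\xi$ lies in $\ker\pi_x^\sharp$, and for $d_xg\in\ker\pi^\sharp_x$ we have
\[
[d_x\mu^\xi,d_xg]=d_x(\xi_Mg)=A^*d_xg.
\]
All eigenvalues of $A^*$ on $N^*_x$ are nonzero and imaginary, so $N_x^*\cap\ker\pi_x^\sharp=0$. Thus $\pi$ is nondegenerate on $N^*$. Polar decomposition with respect to an invariant metric gives $J$.

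b) This is the standard construction of compatible almost complex structures (compare \cite{Gu,Cr}). Choose an invariant positive definite metric on $TM\oplus T^*M$ for which $\J$ is orthogonal. Diagonalizing $\langle\cdot,\cdot\rangle$ with respect to it gives an invariant orthogonal splitting $C_+\oplus C_-$ into $\J$-stable subbundles that are positive and negative definite, respectively. Since $T^*M$ is isotropic, both projections $a\mapsto a_\pm$ from $T^*M$ to $C_\pm$ are isomorphisms, and
\[
g(a,b)=\langle a_+,b_+\rangle=-\langle a_-,b_-\rangle
\]
is a metric on $T^*M$. Define $g$-orthogonal complex structures $J_\pm$ by $(J_\pm a)_\pm=\J a_\pm$. Then $\pi(a,b)=2g(J_+a-J_-a,b)$. By the Cauchy--Schwarz inequality $\pi(a,J_+a)\ge0$, so we may take $J=J_+|_{N^*}$.
\end{proof}

Tameness enters the paper only through the next lemma.

\begin{lemma}\label{hessian}
Suppose the action is tame. Every critical point of $\mu^\xi$ lies in $F$. For each component $C$ of $F$ there is a representation $E_C$ of $K$ such that, at every critical point $x\in C$, the Hessian of $\mu^\xi$ is nondegenerate on $N_x$ with negative space isomorphic to $E_C$.
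\end{lemma}

\begin{proof}
The first claim follows from \eqref{ham}. Let $S:T_xM\to T_x^*M$ be the Hessian at a critical point $x$. It respects the isotypic decomposition. Differentiating \eqref{ham} gives $A=\pi^\sharp S$, so $S$ is invertible on each $N_w$. Let $I=A^*/w$, a complex structure on $N_w^*$. For $a\in N^*_w$ we have
\[
a(S^{-1}a)=a(A^{-1}\pi^\sharp a)=-\tfrac1w\,\pi(a,Ia).
\]
Since $I$ and $J$ commute, $N_w^*$ is the direct sum of the subbundles $\{I=J\}$ and $\{I=-J\}$. The nondegenerate form $S^{-1}$ is negative semidefinite on the first and positive semidefinite on the second. Hence the index of $S$ on $N_w$ is the rank of $\{I=J\}$, which is constant on $C$. These indices determine the negative space as a representation.
\end{proof}

We write $\dim E_C=2\lambda_C$. Note that the lemma makes no claim about the normal Hessian at noncritical points of $C$.

\section{Morse theory without the Morse--Bott condition}\label{s4}

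In this section $W$ is a compact manifold, possibly with boundary, on which a circle $K$ acts. Its fixed set $F$, with normal bundle $N$, is assumed to be disjoint from $\partial W$.

\begin{definition}
An invariant function $\varphi$ on $W$ is \textbf{admissible} if the following hold.
\begin{itemize}
\item[a)] Either $\partial W=\emptyset$, or $\partial W$ is the set where $\varphi$ attains its minimum.
\item[b)] All critical points of $\varphi$ lie in $F$.
\item[c)] For each component $C$ of $F$ there is a representation $E_C$, of dimension $2\lambda_C$, such that at every critical point $x\in C$ the Hessian is nondegenerate on $N_x$ with negative space isomorphic to $E_C$.
\end{itemize}
\end{definition}

\begin{theorem}\label{morse}
If $W$ has an admissible function, then $h(W,\partial W)$ is a free $R$-module. In case \textup{(U)} its Poincar\'e series is
\[
\frac1{1-t^2}\sum_Ct^{2\lambda_C}P_t(C;\Bbbk).
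\]
In case \textup{(T)} its rank is $\dim H(F;H)$.
\end{theorem}

The proof occupies the rest of the section.

\begin{lemma}\label{perturb}
An admissible function $\varphi$ can be replaced by an admissible Morse function $f$ with distinct critical values and the same representations $E_C$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $F$ equivariantly with a neighborhood of the zero section of $N$, and write its points as $(y,v)$ with $v\in N_y$. The fibre derivative $\partial_v$ of any invariant function vanishes at $v=0$. Choose an open neighborhood $U\subset F$ of the critical set, and a number $r>0$, such that for all $y\in\overline U$:
\begin{itemize}
\item $\partial_v^2\varphi(y,0)$ is nondegenerate, with negative space $E_C$ when $y\in C$;
\item for $|v|\le r$, the norm of $\partial_v^2\varphi(y,v)-\partial_v^2\varphi(y,0)$ is less than half the smallest absolute value of an eigenvalue of $\partial_v^2\varphi(y,0)$.
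\end{itemize}
These conditions persist for every invariant $f$ that is $C^2$-close to $\varphi$. They imply $\partial_vf(y,v)\ne0$ for $y\in U$ and $0<|v|\le r$. On the compact complement of $\{y\in U,\ |v|<r\}$ we have $d\varphi\ne0$, and hence $df\neq0$. So all critical points of $f$ lie in $U$.

Now add to $\varphi$ a small invariant function supported near $F$, so that $f|_F$ is Morse with distinct critical values. The Hessian of $f$ is block diagonal with respect to $TF\oplus N$, so $f$ is Morse.
\end{proof}

Let $x_1,\dots,x_m$ be the critical points of $f$, in order of increasing value. Put $W_0=\partial W$ and $W_m=W$. For $0<j<m$, let $W_j$ be a sublevel set at a level between $f(x_j)$ and $f(x_{j+1})$. If $x_j\in C$, the negative space of the Hessian at $x_j$ is
\[
V_j\cong\R^{\,\operatorname{ind}(f|_F,\,x_j)}\oplus E_C.
\]
By equivariant Morse theory \cite{Wa}, $W_j$ is obtained from $W_{j-1}$, up to equivariant homotopy, by attaching the disc of $V_j$.

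For a closed subgroup $\Gamma\subset K$, let $Y=W^\Gamma$ and $Y_j=Y\cap W_j$. Then $Y_j$ is obtained from $Y_{j-1}$ by attaching the disc of $V_j^\Gamma$. So $h(Y_j,Y_{j-1})$ is free on a Thom class $\theta_j$. If $Y\subset Y'=W^{\Gamma'}$, we use primes for the objects belonging to $Y'$. The restriction map $\rho$ then satisfies
\begin{equation}\label{euler}
\rho\,\theta_j'=e_j\theta_j,
\end{equation}
where $e_j\in R$ is the equivariant Euler class of $V_j^{\Gamma'}/V_j^\Gamma$. In case (T) this holds because $\eta$ is equivariantly exact on a disc.

For $0\le l<j$, let
\[
\delta_{l,j}:h(Y_{j-1},Y_l)\longrightarrow h(Y_j,Y_{j-1})=R\theta_j
\]
be the connecting map of the triple $(Y_j,Y_{j-1},Y_l)$. By naturality, the image of $\delta_{l,j}$ decreases as $l$ increases. Also $\delta_{j-1,j}=0$.

\begin{definition}
The index $j$ is \textbf{good} for $Y$ if one of the following holds.
\begin{itemize}
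\item[a)] $\delta_{0,j}=0$.
\item[b)] There is $i$ with $1\le i<j$ such that $\delta_{i,j}=0$, $\delta_{i-1,j}$ is onto, and $x_i$ and $x_j$ lie on the same component of $F$.
\end{itemize}
In case b) we call $(i,j)$ a \textbf{pair}. We say that $Y$ is \textbf{paired} if all indices are good.
\end{definition}

\begin{lemma}\label{free}
If the indices $1,\dots,j$ are good for $Y$, then $h(Y_j,Y_l)$ is finitely generated and free for all $l\le j$.
\end{lemma}

\begin{proof}
Each $\delta_{l,j}$ is either zero or onto. In the first case $h(Y_j,Y_l)$ is an extension of $h(Y_{j-1},Y_l)$ by $R\theta_j$. In the second case it is the kernel of $\delta_{l,j}$. The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{base}
The fixed set $F$ is paired.
\end{lemma}

\begin{proof}
The action on $F$ is trivial. Using Section \ref{s2} b) in case (T), we see that $\delta_{l,j}$ is the $R$-linear extension of a non-equivariant connecting map. That map takes values in a one-dimensional vector space, so $\delta_{l,j}$ is zero or onto.

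Suppose $\delta_{0,j}\ne0$, and let $i$ be the least index with $\delta_{i,j}=0$. Then $\delta_{i-1,j}$ is onto. The maps $\delta_{l,j}$ factor through restriction to the component $C$ containing $x_j$. If $x_i$ were not in $C$, then $C\cap W_{i-1}$ would be a deformation retract of $C\cap W_i$. The maps $\delta_{i-1,j}$ and $\delta_{i,j}$ would then have the same image, which is a contradiction.
\end{proof}

The key step is that the pairing passes from a submanifold to the ambient manifold. In the next lemma $h$ may be taken with respect to $K$, or with respect to any quotient circle of $K$ that acts on $Y'$.

\begin{lemma}\label{transfer}
Let $Y\subset Y'$ be as in \eqref{euler}. Suppose that $e_j\ne0$ for all $j$, and that $e_i/e_j$ is a unit of $R$ whenever $x_i$ and $x_j$ lie on the same component of $F$. If $Y$ is paired, then $Y'$ is paired, with the same pairs.
\end{lemma}

\begin{proof}
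Let $\mathcal K$ be the fraction field of $R$. By \eqref{euler} and the five lemma, every restriction map
\[
\rho:h(Y'_j,Y'_l)\longrightarrow h(Y_j,Y_l)
\]
becomes an isomorphism after tensoring with $\mathcal K$. The targets of $\delta_{l,j}$ and $\delta'_{l,j}$ are free, so one of these maps vanishes if and only if the other does.

We argue by induction on $j$, assuming that all smaller indices are good for $Y'$. If $\delta_{0,j}=0$, there is nothing more to prove. So let $(i,j)$ be a pair for $Y$. We know that $\delta'_{i,j}=0$, and we must show that $\delta'_{i-1,j}$ is onto.

Consider the exact sequence
\[
h(Y_{j-1},Y_i)\longrightarrow h(Y_{j-1},Y_{i-1})\xrightarrow{\ p\ }R\theta_i\xrightarrow{\ \partial\ }h(Y_{j-1},Y_i)
\]
and its analogue for $Y'$. Since $\delta_{i,j}=0$, the map $\delta_{i-1,j}$ vanishes on $\ker p$. Choose $a$ with $\delta_{i-1,j}a=\theta_j$. Then $p(a)=r\theta_i$ for some $r\ne0$. Hence $\partial$ vanishes after tensoring with $\mathcal K$, and so does $\partial'$.

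By the induction hypothesis and Lemma \ref{free}, the target of $\partial'$ is free. Therefore $\partial'=0$, and there is $a'\in h(Y'_{j-1},Y'_{i-1})$ with $p'(a')=\theta_i'$. Write $\delta'_{i-1,j}a'=c\,\theta_j'$. By \eqref{euler},
\[
p(\rho a')=e_i\theta_i,\qquad \delta_{i-1,j}(\rho a')=c\,e_j\theta_j.
\]
The element $r\rho a'-e_ia$ lies in $\ker p$. Applying $\delta_{i-1,j}$ to it gives
\[
r\,c\,e_j=e_i.
\]
The points $x_i$ and $x_j$ lie on the same component of $F$, so $rc$ is a unit. Hence $c$ is a unit, and $\delta'_{i-1,j}$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
We first show that $W$ is paired, with the same pairs as $F$.

In case (T), and in case (U) in characteristic zero, apply Lemma \ref{transfer} to $F\subset W$. For $x_j\in C$, the class $e_j$ is the Euler class of $E_C$, which is a nonzero scalar times $u^{\lambda_C}$. So the hypotheses hold.

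Now suppose that $\Bbbk$ has characteristic $p>0$. Let $\Gamma_s\subset K$ be the subgroup of order $p^s$. The circle $K_s=K/\Gamma_s$ acts on $Y^s=W^{\Gamma_s}$; let $R_s$ be its coefficient ring. For large $s$ we have $Y^s=F$, which is paired for $K_s$. Assume that $Y^{s+1}$ is paired for $K_{s+1}$. We show in two steps that $Y^s$ is paired for $K_s$, with the same pairs.

First, each $H_{K_{s+1}}(Y_j^{s+1},Y_l^{s+1})$ is free by Lemma \ref{free}. By \eqref{gysin}, a homogeneous basis of it restricts to a basis of the ordinary cohomology. Pull this basis back along $K_s\to K_{s+1}$. The Leray--Hirsch theorem gives a natural isomorphism
\[
H_{K_s}(Y_j^{s+1},Y_l^{s+1})\cong H_{K_{s+1}}(Y_j^{s+1},Y_l^{s+1})\otimes_{R_{s+1}}R_s.
\]
Zero maps and surjections survive this change of rings. So $Y^{s+1}$ is paired for $K_s$, with the same pairs.

Second, for $x_j\in C$ the representation $V_j^{\Gamma_s}/V_j^{\Gamma_{s+1}}$ of $K_s$ is isomorphic to $E_C^{\Gamma_s}/E_C^{\Gamma_{s+1}}$. Its weights are prime to $p$. Thus its Euler class is nonzero in $R_s$ and, up to sign, depends only on $C$. Lemma \ref{transfer} now applies to $Y^{s+1}\subset Y^s$. Descending to $s=0$, we find that $W$ is paired.

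Lemma \ref{free} shows that $h(W,\partial W)$ is free. Its proof also shows how the generators change when we pass $x_j$. If $\delta_{0,j}=0$, one generator of degree $\dim V_j$ is added. Otherwise one generator of degree $\dim V_j-1$ is removed. The same alternative occurs for $F$, in degrees that are smaller by $2\lambda_C$ when $x_j\in C$. Summing over the critical points on each component gives the stated Poincar\'e series in case (U), and the stated rank in case (T).
\end{proof}

\section{Equivariant formality and Kirwan injectivity}\label{s5}

\begin{theorem}\label{formality}
Let a compact connected Lie group $G$ act on a closed manifold $(M,\pi)$ in a tame Hamiltonian fashion. Let $F=M^T$, and let $\eta=H+\alpha$ be an equivariantly closed three form that is exact along the fixed set.
\begin{itemize}
\item[a)] \textup{(\textbf{Frankel's formula})} For every field $\Bbbk$,
\[
P_t(M;\Bbbk)=\sum_Ct^{2\lambda_C}P_t(C;\Bbbk).
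\]
In particular, $H_*(M;\Z)$ has $p$-torsion if and only if $H_*(F;\Z)$ does.
\item[b)] \textup{(\textbf{Equivariant formality})} The map $H_G(M;\eta)\to H(M;H)$ is onto, and
\[
H_G(M;\eta)\cong(\widehat{S\g^*})^G\otimes H(M;H)
\]
as $(\widehat{S\g^*})^G$-modules.
\item[c)] \textup{(\textbf{Kirwan injectivity})} The restriction $H_T(M;\eta)\to H_T(F;\eta)$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{hessian}, $\mu^\xi$ is admissible for the circle $K$. Theorem \ref{morse} and \eqref{gysin} give the formula in a), as well as the equality
\begin{equation}\label{dims}
\dim H(M;H)=\dim H(F;H).
\end{equation}
The statement about torsion follows by comparing total Betti numbers over $\mathbb Q$ and over $\mathbb F_p$.

The completed Cartan complex for $T$ is the space of formal power series on $\t$ with coefficients in $\Omega(M)^T$. Modulo the maximal ideal $\mathfrak m\subset\widehat{S\t^*}$, its differential is $d-H\wedge$. Apply the homological perturbation lemma, whose series converge $\mathfrak m$-adically. It shows that this complex is $\widehat{S\t^*}$-linearly homotopy equivalent to $\widehat{S\t^*}\otimes H(M;H)$, with a differential $D$ that vanishes modulo $\mathfrak m$. Therefore
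\[
\operatorname{rank}H_T(M;\eta)=\dim H(M;H)-2\operatorname{rank}D.
\]
By Section \ref{s2} c) and \eqref{onF}, the left side equals $\dim H(F;H)$. Then \eqref{dims} forces $D=0$. So $H_T(M;\eta)$ is free and maps onto $H(M;H)$, and b) follows from Section \ref{s2} d).

Finally, the kernel in c) is a torsion submodule of a free module, so it is zero.
\end{proof}

For $\eta=0$ this is the usual formality and injectivity in real equivariant cohomology.

\section{The cohomology of Poisson quotients}\label{s6}

Suppose that $G$ acts locally freely on $\mu^{-1}(0)$. By \eqref{ham}, $0$ is then a regular value of $\mu$, and $M_0=\mu^{-1}(0)/G$ is a closed orbifold. If the action on $\mu^{-1}(0)$ is free, Section \ref{s2} e) identifies $H_G(\mu^{-1}(0);\eta)$ with $H(M_0;\widetilde H)$.

If $G$ has rank one, then $K=T$ and $\mu^\xi$ has no zeros on $F$. So $\mu^\xi$ has a well defined sign on each component $C$. Put $\lambda_C'=\frac12\operatorname{codim}C-\lambda_C$. In this section Poincar\'e polynomials have real coefficients.

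\begin{theorem}[\textbf{Kirwan surjectivity}]\label{surjectivity}
In the setting of Theorem \ref{formality}, suppose that $G$ is $S^1$, $SU(2)$ or $SO(3)$, and that $G$ acts locally freely on $\mu^{-1}(0)$. Then the Kirwan map
\[
H_G(M;\eta)\longrightarrow H_G(\mu^{-1}(0);\eta)
\]
is onto. For $G=S^1$ we have
\[
P_t(M_0)=\sum_{\mu^\xi|_C<0}\frac{t^{2\lambda_C}-t^{2\lambda_C'}}{1-t^2}\,P_t(C),
\]
and for the other two groups we have
\[
P_t(M_0)=\frac{P_t(M)}{1-t^4}-\sum_{\mu^\xi|_C>0}\frac{t^{2\lambda_C-2}}{1-t^2}\,P_t(C).
\]
\end{theorem}

\begin{proof}
Identify $\g^*$ with $\g$ by an invariant inner product with $|\xi|=1$. Choose $\epsilon>0$ so small that $G$ acts locally freely on $B=\{|\mu|\le\epsilon\}$. Then $\mu$ is a submersion on $B$, and $B$ retracts equivariantly onto $\mu^{-1}(0)$. We claim that $H_G(M,B;\eta)$ is torsion free.

For $G=S^1$, excision identifies this module with
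\[
h(W_+,\partial W_+)\oplus h(W_-,\partial W_-),\qquad W_\pm=\{\pm\mu^\xi\ge\epsilon\}.
\]
By Lemma \ref{hessian}, $\pm\mu^\xi$ is admissible on $W_\pm$, with indices $\lambda_C$ on $W_+$ and $\lambda_C'$ on $W_-$. The claim follows from Theorem \ref{morse}.

For the other two groups, the equivariant map $\mu/|\mu|$ to the sphere $G/T$ shows that
\[
\{|\mu|\ge\epsilon\}=G\times_TW,\qquad W=\mu^{-1}\big([\epsilon,\infty)\,\xi\big).
\]
Excision and the induction isomorphism, which survive twisting by Section \ref{s2} a), give $H_G(M,B;\eta)\cong h(W,\partial W)$. The fixed set of $W$ is the union of the components $C$ on which $\mu^\xi>0$.

Put $\varphi=\mu^\xi|_W$. Then
\[
\mu^\xi([g,y])=\varphi(y)\,\langle\operatorname{Ad}_g\xi,\xi\rangle,
\]
and the second factor has a nondegenerate maximum at the base point of $G/T$. Hence every critical point of $\varphi$ is a critical point of $\mu^\xi$. At such a point, the Hessian of $\mu^\xi$ is the direct sum of the Hessian of $\varphi$ and a negative definite form on $\g/\t$. By Lemma \ref{hessian}, $\varphi$ is admissible, with indices $\lambda_C-1$. So $h(W,\partial W)$ is free over $\R[[u]]$, and therefore torsion free over $(\widehat{S\g^*})^G=\R[[u^2]]$. This proves the claim.

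The module $H_G(B;\eta)$ is killed by a power of $u^2$, because it is a module over the finite-dimensional graded ring $H_G(B)=H(M_0)$. Hence the connecting map $H_G(B;\eta)\to H_G(M,B;\eta)$ vanishes, and the Kirwan map is onto.

The same argument in ordinary real equivariant cohomology gives a short exact sequence
\[
0\longrightarrow H_G(M,B)\longrightarrow H_G(M)\longrightarrow H(M_0)\longrightarrow0.
\]
The two formulas now follow from Theorems \ref{morse} and \ref{formality}.
\end{proof}

In higher rank the usual reduction in stages breaks down. The image $\mu(F)$ need not be finite, so it may meet every hyperplane through the origin. We leave that case open.

\section{Examples}\label{s7}

\subsection{A tame action without a Morse--Bott function}

We use Hironaka's gluing of blow-ups \cite[Appendix B]{Ha}. Related circle actions, whose flows have cycles, were studied by Sommese \cite{So}.

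Let $K$ act on $\PP^1\times\PP^1\times\PP^1$, with affine coordinates $(z,w,b)$, by rotating $w$. The curves
\[
C_1=\{w=0,\ z=b\},\qquad C_2=\{w=0,\ z=-b\}
\]
meet transversally inside $\{w=0\}$, at $b=0$ and at $b=\infty$. Over $\{b\ne\infty\}$, blow up $C_1$ and then the strict transform of $C_2$. Over $\{b\ne0\}$, blow up in the opposite order. The results glue to a closed complex threefold $M$ with a $K$-action.

All the centres are sections over the $b$-line. So $b:M\to\PP^1$ is a submersion whose fibres are two-fold blow-ups of $\PP^1\times\PP^1$. The preimage of each chart has an invariant K\"ahler form. A partition of unity on the base combines these into a fibrewise K\"ahler form, and thus into a regular Poisson structure on $M$. The fibres are simply connected, so the action is Hamiltonian; we normalize the moment map to vanish on the strict transform $F_0$ of $\{w=0\}$. The action is tame by Proposition \ref{tame}.

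The fixed set has four components. Two of them are the surfaces $F_0$ and $F_\infty=\{w=\infty\}$, both isomorphic to $\PP^1\times\PP^1$. The other two are rational curves $F_1$ and $F_2$, lying over $C_1$ and $C_2$, with normal weights $(1,-1)$.

\begin{proposition}\label{hironaka}
No invariant Morse--Bott function on $M$ has critical set $M^K$. In particular, by \cite{Ni,BL}, the action is not Hamiltonian for any twisted generalized complex structure.
\end{proposition}

\begin{proof}
Let $D_1$ and $D_2$ be the strict transforms of $\{z=b\}$ and $\{z=-b\}$. The divisor $D_i$ contains $F_i$ and is disjoint from $F_0$. Over the chart in which $C_i$ is blown up first, it is disjoint from $F_{3-i}$. Over the other chart, the surface defining $D_i$ crosses the first centre transversally at one point. So $D_i$ contains one fibre of the first exceptional divisor, and it meets $F_{3-i}$ in exactly one point.

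Consider a class
\[
\tau=c_1[D_1]+c_2[D_2]+c_3[F_\infty]\in H^2_K(M;\R),
\]
and suppose that it vanishes on $F_1$. Restricting to a point of $F_1\setminus D_2$ gives $c_1=0$, because the normal weight of $D_1$ there is nonzero. Since $D_2\cdot F_1>0$, we then get $c_2=0$. So $\tau$ vanishes on $F_2$ as well. This argument also shows that the three classes are linearly independent, as $[F_\infty]\neq0$.

By Theorem \ref{formality}, $b_2(M)=5$ and $\dim H_K^2(M)=6$. Restriction to the three-dimensional space $H_K^2(F_0)$ is onto, so the classes $\tau$ above make up its whole kernel. We conclude that a class of degree two which vanishes on $F_0$ and on one of $F_1,F_2$ must vanish on the other.

Now let $f$ be an invariant Morse--Bott function with critical set $M^K$. All indices are even, and all critical components have only even cohomology. So $f$ is perfect and equivariantly perfect. In particular it has exactly one local minimum component and one local maximum component. These must be $F_0$ and $F_\infty$, since an invariant nondegenerate form on a rotated plane is definite. Hence $F_1$ and $F_2$ have index two.

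Replacing $f$ by $-f$ if necessary, assume that $F_0$ is the minimum. By symmetry assume that $f(F_1)\le f(F_2)$. By equivariant perfection, the Thom class of the negative bundle of $F_2$ extends to a class in $H^2_K(M)$. This class vanishes on $F_0$ and $F_1$, and restricts to a nonzero Euler class on $F_2$. This is a contradiction.
\end{proof}

\subsection{Actions that are not tame}

\begin{theorem}\label{counter}
\begin{itemize}
\item[a)] For every $g\ge1$ there is a closed Poisson three-manifold with total Betti number $4g+2$, carrying a Hamiltonian circle action whose fixed set is a single circle. This action is not equivariantly formal, and Kirwan injectivity fails for it.
\item[b)] There is a Hamiltonian circle action on a closed connected Poisson three-manifold that is free on $\mu^{-1}(0)$ and whose Kirwan map is not onto.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q$ be a compact connected oriented surface with nonempty boundary, together with an immersion $(s,t):Q\to\R\times(\R/\Z)$. Extend the immersion to an open surface $\Sigma$ obtained by adding a collar to $Q$. Choose a function $q$ on $\Sigma$ that has $0$ as a regular value and satisfies $Q=\{q\ge0\}$.

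On $\R^2\times\Sigma$, put $c=\frac12(x^2+y^2-q)$ and define
\[
\{f_1,f_2\}=\det\frac{\partial(f_1,f_2,c)}{\partial(x,y,s)}.
\]
This is a Jacobian Poisson bracket in $(x,y,s)$, with $t$ as a parameter, and $c$ is a Casimir function. Hence $M=\{c=0\}$ is a closed Poisson three-manifold. We have
\[
\{s,\cdot\}=y\,\partial_x-x\,\partial_y,
\]
so rotation of the $(x,y)$-plane is Hamiltonian with moment map $\mu=s$. Its fixed set is $\partial Q$.

The manifold $M$ is obtained from $Q\times S^1$ by collapsing the circles over $\partial Q$. It is connected and orientable, and $\pi_1(M)\cong\pi_1(Q)$. So its total Betti number is $2+2b_1(Q)$.

For a), let $Q$ have genus $g$ and one boundary component. Such a surface is a disc with untwisted bands, so it immerses in the plane, and hence in the cylinder. By localization, $H_K(M;\R)$ has rank $2$. Since $4g+2>2$, it is not free by \eqref{gysin}. Its torsion submodule is therefore nonzero, and it restricts to zero on the fixed set.

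For b), take two copies of $[-1,1]\times(\R/\Z)$, and join their upper boundary circles by an untwisted band immersed in $\{s\ge1\}$. The action is free on $\mu^{-1}(0)$, which consists of two tori. Since $M$ is connected, the Kirwan map is not onto in degree zero.
\end{proof}

In these examples the normal component $\{x,y\}=-\frac12\,\partial q/\partial s$ of the Poisson tensor changes sign along a fixed circle. At a simple zero the isotropy Lie algebra is $\mathfrak{so}(3)$ or $\mathfrak{sl}(2,\R)$, and $d\mu$ is an elliptic element of it. This is exactly the behavior excluded in Proposition \ref{tame} a). Taking products with spheres that carry the zero Poisson structure and the trivial action gives examples in all higher dimensions.

\end{document}
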